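# Semi-classical analysis of a conjoint crossing of $N$ modes: interferences and the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a semi-classical Schrödinger system whose matrix potential has $N$ eigenvalues meeting at a point. Under a transversality condition, and for arbitrary $L^2$ data, we prove a branching law that includes the interferences between incoming modes and has a remainder $O(\sqrt\varepsilon)$. When the eigenvalues only meet all together, we approximate the propagator in operator norm to the same order, and we show that Landau–Zener surface hopping converges at the sharp rate $\sqrt\varepsilon$. For real potentials, every symmetric crossing of three modes follows either the Jahn–Teller or the pseudo Jahn–Teller law.

## 1. Introduction

This article deals with the system
$$
i\varepsilon\partial_t\psi=\Big(-\frac{\varepsilon^2}{2}\Delta_q+V(q)\Big)\psi,\qquad \psi(0)=\psi_0\in L^2(\mathbb R^d,\mathbb C^N),\tag{1}
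$$
where $\varepsilon>0$ is small, $N\ge2$, and $V$ is a smooth Hermitian matrix whose derivatives of order at least two are bounded. It models nuclei coupled to $N$ electronic states. The physical quantities are the expectations $\langle \mathrm{op}(a)\psi,\psi\rangle$ of Weyl operators
$$
\mathrm{op}(a)\psi(q)=(2\pi\varepsilon)^{-d}\int a\Big(\frac{q+q'}2,p\Big)e^{ip\cdot(q-q')/\varepsilon}\psi(q')\,dq'\,dp .
$$
While the eigenvalues of $V$ stay apart, each mode follows its own classical flow. Where they cross, mass is exchanged at leading order.

Crossings of two modes have been studied through wave packets [Ha, FGH, Cu], two-scale Wigner measures [FG] and normal forms [CdV]. Lasser and Teufel [LT] deduced a surface hopping algorithm from [FG]. The best error bounds we know are $\varepsilon^{1/8}$ for surface hopping at conical crossings [FL1], $\varepsilon^{1/32}$ at avoided crossings [FL2], and almost $\varepsilon^{1/14}$ for wave packets [FGH]. The last work includes the interference of two packets.

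For three modes, Fermanian Kammerer and Rousse [FR] treated the pseudo Jahn–Teller potential
$$
V_{PJT}(q)=\begin{pmatrix}q_1&0&q_2/\sqrt2\\0&-q_1&q_2/\sqrt2\\ q_2/\sqrt2&q_2/\sqrt2&0\end{pmatrix}.\tag{2}
$$
They computed the outgoing two-scale measures from the incoming ones, assuming that the latter are mutually singular. They left open the case of a general potential with a symmetric conjoint crossing, and the rate of convergence of their hopping algorithm.

We answer both questions and remove the singularity assumption. The number of modes and the codimension of the crossing are arbitrary. Our rate $\sqrt\varepsilon$ improves the bounds above already for two modes.

The proof uses no canonical transform. We quantize the incoming and the outgoing solutions of a Landau–Zener equation, each on the side of the crossing where it does not oscillate. The resulting error is large only near the crossing, and a local smoothing estimate shows that its total effect is $O(\sqrt\varepsilon)$. This scheme borrows from the modifiers of Isozaki and Kitada [IK], from superadiabatic expansions [Ne], and from the classical positive commutator method. The second scale $\sqrt\varepsilon$ is that of [FG].

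The results are stated in Section 2. Section 3 gives the normal form, Section 4 treats the Landau–Zener equation, and Section 5 contains the proofs of the theorems. The estimates on trajectories are in the Appendix.

## 2. Main result

Let $\mathcal E$ be the space of trace-free Hermitian $N\times N$ matrices, with the Hilbert–Schmidt norm. For $Y\in\mathcal E$, let $\lambda_1(Y)\le\dots\le\lambda_N(Y)$ be the eigenvalues and $\operatorname{gap}(Y)$ their smallest spacing. When $\operatorname{gap}(Y)>0$, the eigenprojectors are $\Pi_j(Y)$. We write $V=v\,\mathrm{Id}+V_0$ with $V_0\in\mathcal E$, and $\Pi_j=\Pi_j(V_0(q))$. Our Poisson bracket is $\{a,b\}=\nabla_pa\cdot\nabla_qb-\nabla_qa\cdot\nabla_pb$.

Fix $\rho_0=(q_0,p_0)$ with $V_0(q_0)=0$, and consider two conditions.

* **(H1)** The matrix $W_0=dV_0(q_0)p_0$ has simple eigenvalues.
* **(H2)** $\operatorname{gap}(V_0(q))\gtrsim |V_0(q)|$ near $q_0$.

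We always assume (H1). Condition (H2) holds for every $2\times2$ potential, and for every $3\times3$ potential with symmetric eigenvalues, that is, with $\det V_0=0$. Under (H2), condition (H1) just says $W_0\ne0$. Condition (H2) fails at a generic triple crossing, where crossings of two modes accumulate.

**Classical quantities.** We fix a small $\delta>0$ and modify the symbol of (1) away from $\rho_0$ (Lemma 6). It becomes $K(p)+V(q)$, with bounded derivatives of all positive orders, and (H2), if assumed, holds everywhere. All auxiliary objects are built from the modified symbol. Set
$$
X=\frac{V_0(q)}{\sqrt\varepsilon},\quad W=dV_0(q)\nabla K(p),\quad g=\frac{\operatorname{tr}(V_0W_0)}{|W_0|^2},\quad x=\frac g{\sqrt\varepsilon},\quad w=\{K,g\}.\tag{3}
$$
The modification ensures that $|W-W_0|\le\delta$ and $0.9\le w\le1.1$ everywhere. We then fix a small ball $\Omega$ centred at $\rho_0$, and a time $T>0$ small compared with its radius. Neither depends on $\varepsilon$.

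We regularize the eigenvalues. Let $\gamma>0$ be small, and let $\zeta:\mathcal E\to[0,1]$ be a unitarily invariant symbol of order $0$. We take it equal to $1$ on $\{|Y|\ge1,\ \operatorname{gap}Y\ge\gamma|Y|\}$ and supported in $\{|Y|\ge\frac12,\ \operatorname{gap}Y\ge\frac\gamma2|Y|\}$. Put
$$
\Lambda_j=\zeta\lambda_j,\qquad \Lambda=\operatorname{diag}(\Lambda_j),\qquad h_j=K(p)+v(q)+\sqrt\varepsilon\,\Lambda_j(X).
$$
Under (H2), $h_j$ is the true energy of mode $j$ as soon as $|V_0|\ge\sqrt\varepsilon$. Let $\Phi_j^t$ be its flow. Since $\dot g=w$, the trajectory of a point $\rho$ meets $\Sigma=\{g=0\}$ at a unique time $t_j(\rho)$.

**Scattering quantities.** The model at the crossing is the multistate Landau–Zener equation
$$
iu'(s)=(X+sW)\,u(s).\tag{4}
$$
Let $P_{kj}(X,W)$ be the probability that a solution in the $j$-th eigenspace at $s=-\infty$ ends in the $k$-th one at $s=+\infty$. With $L=W\cdot\nabla_X$, Proposition 8 gives unitary matrices $J^\pm(X,W)$ that solve
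$$
iLJ^\pm=XJ^\pm-J^\pm\Lambda(X).\tag{5}
$$
Their columns $J_j^\pm$ become eigenvectors along $X+sW$ as $s\to\pm\infty$. The scattering matrix $\mathcal T=J^{+*}J^-$ satisfies $|\mathcal T_{kj}|^2=P_{kj}$. Through (3), all these are functions of $(q,p)$.

In Section 3.3 we define cutoffs $\theta^\pm$ to the two sides of $\Sigma$, and bounded real Berry terms $\beta_j^\pm$. We set
$$
\mathcal J^\pm=\mathrm{op}(\theta^\pm J^\pm),\qquad H_j^\pm=\mathrm{op}(h_j+\varepsilon\beta_j^\pm),\qquad H^\pm=\operatorname{diag}(H_j^\pm).
$$
The incoming amplitudes $\phi(t)=e^{-itH^-/\varepsilon}\mathcal J^{-*}\psi_0$ solve $N$ uncoupled scalar equations. Finally, let $\chi=\chi(x)$ be smooth and increase from $0$ to $1$ on $[-1,1]$, with $\chi'$ the square of a smooth function. Put
$$
\kappa=\{K,\chi\}=\varepsilon^{-1/2}w\,\chi'(x).
$$

**Test functions.** A family $c(t,q,p)$ on $\mathbb R\times\Sigma$ is *admissible* if it is supported in a fixed compact subset of $(0,T)\times2\Omega$ and, for all derivatives along $\Sigma$,
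$$
|\partial_t^n\partial_q^\alpha\partial_p^{\alpha'}c|\lesssim\varepsilon^{-(n+|\alpha|)/2}.\tag{6}
$$
If (H2) fails, we also require $X$ to be bounded on the support of $c$, and the cutoffs $\theta^\pm$ depend on this bound. We transport $c$ along mode $j$ by
$$
c_j(t,\rho)=c\big(t+t_j(\rho),\Phi_j^{t_j(\rho)}\rho\big).
$$
We call $\psi_0$ *polarized along mode $j$* if $\Pi_j\psi_0=\psi_0$ at the points near $q_0$ where $\Pi_j$ is defined.

**Theorem 1.** *Let $c$ be admissible. For every $k$, uniformly in $\|\psi_0\|\le1$, the solution of (1) satisfies*
$$
\big\langle \mathrm{op}(c_k(T)\Pi_k)\psi(T),\psi(T)\big\rangle=\sum_j\big\langle \mathrm{op}\big((P_{kj}c)_j(0)\Pi_j\big)\psi_0,\psi_0\big\rangle+\sum_{j\ne l}I_{jl}+O(\sqrt\varepsilon),\tag{7}
$$
*where the interference terms are*
$$
I_{jl}=\int_0^T\big\langle \mathrm{op}\big(\kappa\,c_k\,\overline{\mathcal T_{kl}}\,\mathcal T_{kj}\big)\phi_j(t),\phi_l(t)\big\rangle\,dt .
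$$
*If $\psi_0$ is polarized along one mode, all the $I_{jl}$ are $O(\sqrt\varepsilon)$.*

To obtain measures, take $c=\mathbf c(t,q,p,X)$, with $\mathbf c$ smooth and compactly supported. Under (H2) we also allow $\mathbf c$ to be homogeneous of degree $0$ for large $X$. For a bounded family of data we define, along a subsequence,
$$
\nu_j^{in}(\mathbf c)=\lim\langle \mathrm{op}(c_j(0)\Pi_j)\psi_0,\psi_0\rangle,\qquad \nu_k^{out}(\mathbf c)=\lim\langle \mathrm{op}(c_k(T)\Pi_k)\psi(T),\psi(T)\rangle .
$$
These are the incoming and outgoing traces of the two-scale Wigner measures, normalized as fluxes.

**Corollary 2.** *On $\{|X|<\infty\}$, the $\nu_j^{in}$ and the $\nu_k^{out}$ are the diagonal entries of positive matrix-valued measures that satisfy*
$$
\nu^{out}=\mathcal T\,\nu^{in}\,\mathcal T^* .
$$
*If the $\nu_j^{in}$ are mutually singular there, then $\nu_k^{out}=\sum_jP_{kj}\nu_j^{in}$. Under (H2), $\nu_k^{out}=\nu_k^{in}$ on $\{|X|=\infty\}$.*

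**Corollary 3.** *Let $N=3$, and let $V$ be real with $\det V_0=0$ near $q_0$. Let $X^\perp$ be the part of $X$ orthogonal to $W$, and put*
$$
z=|X^\perp|/\sqrt2,\qquad \mathsf a=|W|/\sqrt2,\qquad \tau=e^{-\pi z^2/(2\mathsf a)}.
$$
*At each point of the support of $\nu^{in}$ with $|X|<\infty$, the matrix $P$, with the modes ordered as $(+,-,0)$, equals*
$$
\begin{pmatrix}1-\tau^2&\tau^2&0\\ \tau^2&1-\tau^2&0\\0&0&1\end{pmatrix}\quad\text{or}\quad
\begin{pmatrix}(1-\tau)^2&\tau^2&2\tau(1-\tau)\\ \tau^2&(1-\tau)^2&2\tau(1-\tau)\\ 2\tau(1-\tau)&2\tau(1-\tau)&(1-2\tau)^2\end{pmatrix},\tag{8}
$$
*according as $X$ and $W$ do or do not have a common kernel.*

For $V_{PJT}$, put $\eta=q\wedge p/\sqrt\varepsilon$. Then $z=|\eta|/|p|$ and $\mathsf a=|p|$, so $\tau=\exp(-\pi\eta^2/2|p|^3)$. The theorem of [FR] is thus the mutually singular case of Corollary 2 for this potential.

Under (H2) we can describe the wave function itself, including while it passes through the crossing.

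**Theorem 4.** *Assume (H2). Let $\psi_0=\mathrm{op}(\chi_0)f$ with $\chi_0\in C_c^\infty(\Omega)$. Uniformly in $\|f\|\le1$ and $t\in[0,T]$, in $L^2$,*
$$
\psi(t)=\mathcal J^-(1-\chi)\phi(t)+\mathcal J^+e^{-itH^+/\varepsilon}\chi\,\mathcal J^{+*}\psi_0+\mathcal J^+\!\int_0^te^{-i(t-s)H^+/\varepsilon}\mathrm{op}(\kappa\mathcal T)\phi(s)\,ds+O(\sqrt\varepsilon).
$$

The last result concerns surface hopping. Let $n^\varepsilon$ be the trace of the Wigner function of $\psi_0$, so that $\langle \mathrm{op}(b)\psi_0,\psi_0\rangle=\int b\,n^\varepsilon$ for scalar $b$.

**Theorem 5.** *Assume (H2). Let $\|\psi_0\|\le1$, with $\psi_0$ polarized along mode $j$, and let $a\in C_c^\infty(\Omega\cap\{0<g<0.9\,T\})$. With $t_*=t_j(\rho)$ and $\rho_*=\Phi_j^{t_*}\rho$,*
$$
\langle \mathrm{op}(a\Pi_k)\psi(T),\psi(T)\rangle=\int P_{kj}(\rho_*)\,a\big(\Phi_k^{T-t_*}\rho_*\big)\,n^\varepsilon(\rho)\,d\rho+O(\sqrt\varepsilon).\tag{9}
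$$
*If $n^\varepsilon$ is bounded in $L^1$, the same holds for the unregularized trajectories, hopping where $|V_0|$ is minimal. For $V_{PJT}$ there are Gaussian data and an observable for which the remainder is not $o(\sqrt\varepsilon)$, in either version.*

The second version is the algorithm of [FR]. The lower bound concerns hops that keep the momentum unchanged, as they do there. The proofs of the upper bounds do not need $V_0$ to vanish exactly. For $N=2$ they are therefore uniform under small perturbations that open a gap.

Some restrictions remain. The results are local and concern one passage. We do not treat persistently multiple eigenvalues, which [FL1] allows. Nor do we treat $W_0=0$. For $V_{PJT}$, the scaling $(t,q,p,\varepsilon)\mapsto(\mu t,\mu^2q,\mu p,\mu^3\varepsilon)$ shows that the true small parameter is $\varepsilon/|p_0|^3$, so the rate cannot be uniform as $p_0\to0$.

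## 3. Normal form

### 3.1. Localization

**Lemma 6.** *For every small $\delta$, the symbol of (1) can be modified away from $\rho_0$ as described in Section 2. The constant in (H2) can be taken independent of $\delta$.*

*Proof.* Let $\vartheta$ be a cutoff equal to $1$ on $[-1,1]$, and let $\mu>0$ be small. Put
$$
K(p)=\tfrac12|p_0|^2+p_0\cdot(p-p_0)+\tfrac12|p-p_0|^2\vartheta(|p-p_0|/\mu),
$$
so that $\nabla K=p_0+O(\mu)$. Cut $v$ off. Write $q=q_0+sp_0+y$ with $y\perp p_0$, and replace $V_0$ by
$$
\vartheta(s/\mu)\,V_0\big(q_0+sp_0+\vartheta(|y|/\mu^2)y\big)+\big(1-\vartheta(s/\mu)\big)sW_0 .
$$
The $s$-derivative of this matrix is $W_0+O(\mu)$ and its $y$-derivatives are $O(1)$. Hence $W=W_0+O(\mu)$. For $|s|\le\mu$ the matrix is a value of $V_0$ near $q_0$. For $|s|\ge\mu$ it equals $s(W_0+O(\mu))$. So (H2) is preserved. ∎

Let $H$ be the modified operator and $H_{\rm or}$ the original one. We use the finite speed of propagation for Hermitian systems [Iv, Chapter 2]. If a real function $f$ has bounded derivatives of positive order and $\{K+V,f\}\le C\,\mathrm{Id}$, then a solution microlocalized in $\{f\le0\}$ at time $0$ is microlocalized in $\{f\le Ct\}$ at time $t\ge0$, modulo $O(\varepsilon^\infty)$.

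Choose $\Omega$ so that the two symbols agree on $5\Omega$. For small $T$, Duhamel's formula gives
$$
\big(e^{-itH_{\rm or}/\varepsilon}-e^{-itH/\varepsilon}\big)\mathrm{op}(\chi_0)=O(\varepsilon^\infty),\qquad |t|\le T,\quad\chi_0\in C_c^\infty(4\Omega).\tag{10}
$$
The observables in Theorems 1 and 5 are supported in $3\Omega$. By (10) and its adjoint, we may assume from now on that $\psi(t)=e^{-itH/\varepsilon}\psi_0$. We compute with Schwartz data and conclude by density.

### 3.2. Symbolic calculus

Put
$$
r=\min(1,\sqrt\varepsilon\langle x\rangle),\qquad\omega=\langle x\rangle^{-2}+\sqrt\varepsilon .
$$
A *weight* is a product of powers of $\varepsilon$, $\langle x\rangle$, $r$ and $\omega$. We use three classes of symbols, defined by the following bounds on $|\partial_q^\alpha\partial_p^{\alpha'}b|$:
$$
S(m):\ m\,\varepsilon^{-(|\alpha|+|\alpha'|)/2},\qquad \mathcal A^k:\ \langle x\rangle^kr^{-|\alpha|},\qquad \mathcal B:\ \varepsilon^{-|\alpha|/2}(r/\sqrt\varepsilon)^{|\alpha'|}.
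$$
We have $\mathcal A^0\subset\mathcal B\subset S(1)$. A function of $(X,W)$ that is a symbol of order $k\le0$ in $X$ belongs to $\mathcal A^k$.

After dilating $(q,p)$ by $\sqrt\varepsilon$, the weights are order functions, uniformly in $\varepsilon$. We can therefore use the standard calculus [DS, Chapter 7]. Operators in $\mathrm{op}(S(1))$ are uniformly bounded, $S(m)\sharp S(m')\subset S(mm')$, and $a\sharp b=ab+\frac\varepsilon{2i}\{a,b\}+\cdots$.

Consider the remainder of order $n$, which is what is left after the terms of order less than $n$. By the integral form of Taylor's formula, it lies in $S(m)$ provided that, whenever $|\alpha|+|\alpha'|=n$,
$$
\partial_q^\alpha\partial_p^{\alpha'}a\in S(m_1),\qquad\partial_p^\alpha\partial_q^{\alpha'}b\in S(m_2)
$$
for some weights with $\varepsilon^nm_1m_2\lesssim m$. In particular:
$$
\text{for }a\in\mathcal A^k,\ b\in\mathcal B,\text{ the remainders of order }n\text{ in }a\sharp b\text{ and }b\sharp a\text{ lie in }S(\varepsilon^{n/2}\langle x\rangle^k).\tag{11}
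$$

We write $\mathcal N$ for any operator in $\mathrm{op}(S(\omega))$. This class is stable under adjoints and under products with $\mathrm{op}(S(1))$. For $b,b'\in\mathcal B$ we have $\kappa b\in\varepsilon^{-1/2}\mathcal A^{-2}$, so (11) gives
$$
\mathrm{op}(\kappa b)\,\mathrm{op}(b')=\mathrm{op}(\kappa bb')+\mathcal N,\qquad \mathrm{op}(b')\,\mathrm{op}(\kappa b)=\mathrm{op}(\kappa b'b)+\mathcal N.\tag{12}
$$

The potentials $D_j=v+\sqrt\varepsilon\Lambda_j(X)$ satisfy
$$
|\partial^\alpha D_j|\lesssim r^{1-|\alpha|},\qquad|\alpha|\ge1.\tag{13}
$$
We shall see that $\beta_j^\pm\in\mathcal A^0$. It follows that, for scalar $b\in\mathcal B$,
$$
\tfrac i\varepsilon[H_j^\pm,\mathrm{op}(b)]=\mathrm{op}(\{h_j,b\})+\mathrm{op}(S(\sqrt\varepsilon)).\tag{14}
$$
Indeed, the terms of even order cancel in a commutator. The remainders of order three have the weight $\varepsilon^2\varepsilon^{-3/2}$ for $K$, and $\varepsilon^2r^{-2}(r/\sqrt\varepsilon)^3$ for $D_j$. The contribution of $\beta_j^\pm$ is covered by (11).

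### 3.3. The two-microlocal normal form

Let $\mathcal G^\pm$ be the set of pairs $(X,W)$ with $|W-W_0|\le\delta$ and
$$
\operatorname{gap}(X+sW)\ge\gamma_0(|X|+|s|)-C_0\qquad\text{for all }\pm s\ge0 .
$$

**Lemma 7.** *There are $\gamma_0,\delta_1>0$ with the following property, for $\delta$ small. For each $R$ there is $C_0$ such that the pair (3) lies in $\mathcal G^\pm$ whenever*

* *(a) $\pm x\ge-9$ and $|X-xW_0|\le\delta_1|x|+R$, or*
* *(b) (H2) holds and $\pm x\ge-\delta_1|X|-R$.*

*Proof.* The gap is $2$-Lipschitz. Take $4\delta\le\delta_1\le\operatorname{gap}(W_0)/4$, and let $\pm s\ge0$.

In case (a), $X+sW$ is within $\delta_1|x|+\delta|s|+R$ of $(x+s)W_0$. Since $|x+s|\ge|x|+|s|-18$ and $|X|\lesssim|x|+R$, the claim follows.

In case (b), we have both
$$
|X+sW|\ge|W_0|\,|x+sw|\ge|W_0|(0.9|s|-\delta_1|X|-R)\quad\text{and}\quad|X+sW|\ge|X|-2|W_0||s|.
$$
For small $\delta_1$ these give $|X+sW|\ge\gamma_1(|X|+|s|)-C$, with $\gamma_1$ depending only on $W_0$. Moreover, $X+sW$ is within $2\delta|s|$ of $V_0(q+\sqrt\varepsilon s\nabla K(p))/\sqrt\varepsilon$, to which (H2) applies. This proves the claim for small $\delta$. ∎

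We take $\gamma_0$ small in terms of $W_0$, and the constant $\gamma$ of Section 2 small compared with $\gamma_0$. Then $\zeta=1$ near the half-line $X+sW$, $\pm s\ge0$, whenever $(X,W)\in\mathcal G^\pm$ and $|X|\ge R_0$, with $R_0$ large.

Choose eigenbases of $\pm W$ that are smooth for $W$ near $W_0$. Let $\mathcal C^\pm$ be the open set of pairs $(X,W)$, with $W$ near $W_0$, whose half-line has simple eigenvalues throughout. On $\mathcal C^\pm$, let $e_j^\pm(X,W)\in\operatorname{Ran}\Pi_j(X)$ be the parallel transport of the $j$-th basis vector along the segment from $\pm W$ to $X$. The unitary matrix $E^\pm=(e_1^\pm,\dots,e_N^\pm)$ is smooth and homogeneous of degree $0$ in $X$. It satisfies $e_j^{\pm*}Le_j^\pm=0$, because the segment and the half-line sweep the same rays.

**Proposition 8.** *Equation (5) has a unique solution $J^\pm$ such that $J^\pm-E^\pm\to0$ along $X+sW$ as $s\to\pm\infty$. It is smooth and unitary. On $\mathcal G^\pm$,*
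$$
|\partial_X^\alpha\partial_W^{\alpha'}J^\pm|\lesssim\langle X\rangle^{-|\alpha|},\qquad\text{and}\qquad|\partial_X^\alpha\partial_W^{\alpha'}(J^\pm-E^\pm)|\lesssim|X|^{-2-|\alpha|}\ \text{ if }|X|\ge R_0 .
$$
*Moreover $|\mathcal T_{kj}|^2=P_{kj}$ and $LP_{kj}=0$. On $\mathcal G^+\cap\mathcal G^-$, the off-diagonal entries of $\mathcal T$ and their derivatives decrease rapidly in $X$.*

The proof is in Section 4. We now define
$$
\theta^\pm=\theta_0(\pm x)\,\theta_1\Big(\frac{|X-xW_0|^2}{\delta_1^2x^2+R^2}\Big).
$$
Here $\theta_0=1$ on $[-8,\infty)$ and is supported in $(-9,\infty)$, while $\theta_1=1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. Under (H2) we omit the factor $\theta_1$. By Lemma 7, $\theta^\pm J^\pm\in\mathcal A^0$.

Let $\sigma(X)$ be a cutoff that vanishes for $|X|\le R_0$ and equals $1$ for $|X|\ge2R_0$. Set
$$
\beta_j^\pm=-i\,\theta^\pm\sigma\,e_j^{\pm*}\{h_j,e_j^\pm\}.\tag{15}
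$$
This function is real. It lies in $\mathcal A^0$, because the only large term $\varepsilon^{-1/2}Le_j^\pm$ in the bracket is orthogonal to $e_j^\pm$.

**Proposition 9.** *There are symbols $B^\pm\in\theta^\pm J^\pm+\sqrt\varepsilon\,\mathcal A^{-1}$ and $b_0^\pm\in\varepsilon^{-1/2}\mathcal A^0$ such that*
$$
H\,\mathrm{op}(B^\pm)-\mathrm{op}(B^\pm)H^\pm=\varepsilon\,\mathrm{op}(b_0^\pm)+\varepsilon\,\mathcal N,
$$
*and $b_0^\pm$ vanishes in the interior of $\{\theta^\pm=1\}$.*

*Proof.* We drop the signs, and write $D=\operatorname{diag}(D_j)$ and $\beta=\operatorname{diag}(\beta_j)$. For $B\in\mathcal A^0$, the symbol of the left side is
$$
VB-BD-i\varepsilon\{K,B\}+\frac{i\varepsilon}2\big(\nabla_qV\cdot\nabla_pB+\nabla_pB\cdot\nabla_qD\big)-\varepsilon B\beta\tag{16}
$$
modulo $S(\varepsilon^{3/2})$. Indeed, the remainders have the weights $\varepsilon^3r^{-3}$ and $\varepsilon^2r^{-1}$, and $r\ge\sqrt\varepsilon$.

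We take $B=\theta(J+\sqrt\varepsilon J_1)$, with $J_1$ to be chosen so that $\theta J_1\in\mathcal A^{-1}$. The terms that contain $\nabla\theta$ or $1-\theta$ go into $b_0$.

We have $\{K,J\}=\varepsilon^{-1/2}LJ+\{K,W\}\cdot\nabla_WJ$. By (5), the contribution of $J$ to (16) is therefore $\varepsilon\theta(F(J)-J\beta)$, where
$$
F(J)=-i\{K,W\}\cdot\nabla_WJ+\tfrac i2\big(\nabla_qV\cdot\nabla_pJ+\nabla_pJ\cdot\nabla_qD\big).
$$
By Proposition 8, $\theta(F(J)-J\beta)=\theta\sigma(F(E)-E\beta)$ modulo $\mathcal A^{-2}$.

The line spanned by $e_j$ does not depend on $p$, so $\nabla_pe_j=e_j(e_j^*\nabla_pe_j)$. Also $e_j^*(\nabla_qV)e_j=\nabla_qD_j$ on the support of $\theta\sigma$. Hence
$$
(E^*F(E))_{jj}=-ie_j^*\{K,e_j\}+i\nabla_qD_j\cdot e_j^*\nabla_pe_j=-ie_j^*\{h_j,e_j\}.
$$
This equals $\beta_j$ where $\theta=\sigma=1$. The region $\sigma\neq1$ only contributes to $\mathcal A^{-2}$.

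To remove the off-diagonal part, take $J_1=\sigma EC$, with $C_{jj}=0$ and
$$
C_{kj}=-\frac{(E^*F(E))_{kj}}{\lambda_k(X)-\lambda_j(X)},\qquad k\ne j.
$$
Then $\theta J_1\in\mathcal A^{-1}$. The terms $VB-BD$ gain $\varepsilon\theta(XJ_1-J_1\Lambda)$, which cancels that part. The other terms containing $J_1$ have the weight $\varepsilon^{3/2}\langle x\rangle^{-1}r^{-1}\lesssim\varepsilon\omega$. ∎

## 4. Scattering matrix for the multistate Landau–Zener model

### 4.1. Proof of Proposition 8

We drop the signs, and write $\lambda=\operatorname{diag}(\lambda_j(X))$. The matrix $\Gamma=iE^*LE$ is off-diagonal and homogeneous of degree $-1$. Where $\zeta=1$, the product $EM$ solves (5) if and only if
$$
iLM+\Gamma M=[\lambda,M].
$$

Starting from $M_0=\mathrm{Id}$, we construct smooth matrices $M_n$ on $\mathcal C^\pm$, homogeneous of degree $-2n$ in $X$, such that
$$
[\lambda,M_{n+1}]=iLM_n+\Gamma M_n .
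$$
Suppose that the right side is off-diagonal, as it is for $n=0$. The equation then determines the off-diagonal part $M_{n+1}^{od}$. We obtain the diagonal part by integrating
$$
iLM_{n+1}^{d}=-(\Gamma M_{n+1}^{od})^{d}
$$
along the half-line from $s=\pm\infty$. The integrand has degree $-2n-3$, so the integral and its derivatives converge. This choice makes the next right side off-diagonal.

The sum $J^{(n)}=E(M_0+\dots+M_n)$ solves (5) up to an error $R_n=E(iLM_n+\Gamma M_n)$ of degree $-2n-1$. Let $\Psi(s)$ be the unitary propagator of (4) from $0$ to $s$, and let
$$
\Theta(s)=\exp\Big(-i\int_0^s\Lambda(X+s'W)\,ds'\Big).
$$
For $n\ge1$, $(X,W)\in\mathcal G^\pm$ and $|X|\ge R_0$, variation of constants gives the solution
$$
J=J^{(n)}-i\int_0^{\pm\infty}\Psi(s)^{-1}R_n(X+sW,W)\,\Theta(s)\,ds .
$$
Every line eventually enters such a region, so the differential equation extends $J$ smoothly to all $X$. The difference of two solutions has constant norm along lines. Thus $J$ is unique and does not depend on $n$.

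On this region, the pairs $((X+sW)/|X+sW|,W)$ stay in a compact subset of $\mathcal C^\pm$. Hence $R_n(X+sW,W)$ and its derivatives in $(X,W)$ are $O((|X|+|s|)^{-2n-1})$. The derivatives of order $m$ of $\Psi$ and $\Theta$ are $O(\langle s\rangle^{2m})$, by Duhamel's formula. So the derivatives of order $m$ of the integral are $O(|X|^{2m-2n})$ for $n>m$. Taking $n$ large proves the estimates.

Both $J^*J-\mathrm{Id}$ and $\mathcal T$ solve $iLY=[\Lambda,Y]$. The moduli of their entries are therefore constant along lines. This shows that $J$ is unitary and that $L|\mathcal T_{kj}|^2=0$.

The columns of $J^-(X+sW)\Theta(s)$ solve (4) and start in the eigenspaces. Letting $s\to+\infty$ gives $P_{kj}=|\mathcal T_{kj}|^2$. Finally, for $k\ne j$ and large $X$ in $\mathcal G^+\cap\mathcal G^-$, we have $\mathcal T_{kj}=(\Lambda_k-\Lambda_j)^{-1}iL\mathcal T_{kj}$. Each use of this identity gains two orders of decay. ∎

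### 4.2. Symmetric crossings: proof of Corollary 3

We have $V_0(q+\sqrt\varepsilon sp)/\sqrt\varepsilon=X+sW+O(\sqrt\varepsilon s^2)$. On the support of the limiting measures, $X$ and $W$ are therefore real and $\det(X+sW)=0$ for all $s$.

Translate $s$ so that $X\perp W$. Choose a real orthonormal basis in which $W=\operatorname{diag}(\mathsf a,-\mathsf a,0)$. The coefficient of $s^2$ in the determinant gives $X_{33}=0$. The trace and orthogonality conditions then give $X_{11}=X_{22}=0$. What remains is
$$
\mathsf as\,(X_{13}^2-X_{23}^2)+2X_{12}X_{13}X_{23}=0\qquad\text{for all }s.
$$
The same computation appears, for Hermitian matrices and in the study of edge states, in [FF]. There are two cases.

If $X_{13}=X_{23}=0$, the third mode decouples. The Landau–Zener formula [Ze] for $\begin{pmatrix}\mathsf as&z\\z&-\mathsf as\end{pmatrix}$ gives the transition probability $e^{-\pi z^2/\mathsf a}=\tau^2$. This is the first matrix in (8).

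Otherwise $X_{12}=0$ and $|X_{13}|=|X_{23}|$. After changing the signs of the basis vectors, $X+sW=V_{PJT}(\mathsf as,z)$. This is the spin-one representation of $\frac12\begin{pmatrix}\mathsf as&z\\z&-\mathsf as\end{pmatrix}$, whose transition probability is $\tau$. Following Majorana [Ma], we take the symmetric square of the $2\times2$ scattering matrix. The squared moduli of its entries form the second matrix in (8). ∎

## 5. Two-scale Wigner measures and transitions

### 5.1. A smoothing estimate

For functions of $t\in[0,T]$, put
$$
\|u\|_*^2=\sup_t\|u(t)\|^2+\varepsilon^{-1/2}\int_0^T\|\langle x\rangle^{-1}u(t)\|^2\,dt .
$$
Operators in $\mathrm{op}(S(1))$ are bounded for this norm. A symbol in $S(\omega)$ splits into one part in $S(\langle x\rangle^{-2})$ and one in $S(\sqrt\varepsilon)$. Hence
$$
\int_0^T|\langle\mathcal Nu,u'\rangle|\,dt\lesssim\sqrt\varepsilon\,\|u\|_*\|u'\|_* .\tag{17}
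$$

**Lemma 10.** *Let $G$ be $H$ or one of the $H_j^\pm$. Consider the equation $(i\partial_t-\varepsilon^{-1}G)u=\mathcal Nu'$.*

* *(i) If it holds, then $\|u\|_*\lesssim\|u(0)\|+\sqrt\varepsilon\|u'\|_*$.*
* *(ii) Suppose only that it holds in $\{x<4\}$, that $\|u\|_*+\|u'\|_*\lesssim1$, and that $\|u(0)\|\lesssim\sqrt\varepsilon$. Then $\|\mathbf 1_{x\le3}u\|_*\lesssim\sqrt\varepsilon$.*

*Proof.* Let $f'=\pm\varphi^2$, where $\varphi$ and all its derivatives are $O(\langle x\rangle^{-1})$. The potentials commute with $f(x)$, and the first-order terms in $\varphi\sharp w\sharp\varphi$ cancel. Hence
$$
\tfrac i\varepsilon[G,f(x)]=\pm\varepsilon^{-1/2}\varphi(x)\,\mathrm{op}(w)\,\varphi(x)+\sqrt\varepsilon\,\mathcal N .\tag{18}
$$
By Gårding's inequality, $\mathrm{op}(w)\ge\frac12$.

For (i), differentiate $\|u\|^2$ and $\langle\arctan(x)u,u\rangle$. Then (17) and (18) give
$$
\|u\|_*^2\lesssim\|u(0)\|^2+\varepsilon\|u\|_*^2+\sqrt\varepsilon\,\|u\|_*\|u'\|_* .
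$$

For (ii), take $\varphi=\langle x\rangle^{-1}$ for $x\le3$, nonincreasing afterwards, and zero for $x\ge4$. Put $f(x)=\int_x^\infty\varphi^2$ and
$$
Y^2=\sup_t\langle fu,u\rangle+\varepsilon^{-1/2}\int_0^T\|\varphi u\|^2\,dt .
$$
Since $f$ is bounded and $\langle x\rangle^{-1}f\lesssim\varphi$, we have $\|fu\|_*\lesssim Y$. Differentiate $\langle fu,u\rangle$. Only the equation in $\{x<4\}$ is used, and the leading term in (18) is now negative. We obtain $Y^2\lesssim\varepsilon+\sqrt\varepsilon\,Y$. This proves (ii), because $f\gtrsim1$ for $x\le3$. ∎

From now on $\|\psi_0\|\le1$. By Lemma 10(i), $\|\psi\|_*+\|\phi\|_*\lesssim1$.

### 5.2. The amplitudes on each side

The following facts about trajectories are proved in the Appendix.

**Lemma 11.**

* *(a) If $c$ is admissible, the symbols $(\sqrt\varepsilon\partial_t)^nc_j(t)$ are bounded in $\mathcal B$ for $t\in[0,T]$.*
* *(b) Suppose that $b$ and $\partial_tb+\{h_j,b\}$ satisfy (6) in $\{|x|\le1\}$, for all derivatives. Then $\kappa\big(b-(b|_\Sigma)_j\big)\in\mathcal A^{-2}$.*
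* *(c) For $a$ as in Theorem 5, the function $a\circ\Phi_k^{T-t}$ satisfies (6) for $x\ge-1$ and $t\in[0,T]$.*

Given an admissible $c$, fix an admissible $\tilde c$ equal to $1$ on a fixed neighbourhood of its support. When (H2) fails, we include in $\tilde c$ a cutoff to a large ball in $X$. Then $\tilde c_j=1$ on the support of $\kappa c_k$, for all $j,k$ and small $\varepsilon$.

Along a trajectory we have $\frac d{dt}(V_0-gW_0)=W-wW_0$, whose norm is at most $\delta$. Hence $|X-xW_0|\le|X|_{\Sigma}+2\delta|x|$, where $|X|_\Sigma$ is the value of $|X|$ at the passage through $\Sigma$. So if (H2) fails, we can choose $R$ such that the factor $\theta_1$ equals $1$ near the supports of all the $\tilde c_j$.

Set $u^\pm=\mathrm{op}(B^\pm)^*\psi$. Let $b(t)\in\mathcal B$ be scalar and supported in the interior of $\{\theta^\pm=1\}$. By (11) with $n=2$, $\mathrm{op}(b)\,\mathrm{op}(b_0^\pm)^*$ is of type $\mathcal N$. Write $\dot b=\partial_tb+\{h_j,b\}$. Proposition 9 and (14) give
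$$
(i\partial_t-\varepsilon^{-1}H_j^\pm)\,\mathrm{op}(b)u_j^\pm=i\,\mathrm{op}(\dot b)u_j^\pm+\mathcal N\psi,\tag{19}
$$
$$
\frac d{dt}\langle \mathrm{op}(b)u_j^\pm,u_j^\pm\rangle=\langle \mathrm{op}(\dot b)u_j^\pm,u_j^\pm\rangle+\langle\mathcal N\psi,\psi\rangle .\tag{20}
$$
Equation (19) also holds for $\phi_j$, with the remainder $\mathcal N\phi$ and with no condition on the support of $b$.

We now compare $u^-$ with $\phi$. Let $b_1=\tilde c_j$; under (H2) we may also take $b_1=1$. Let $\chi_1(x)$ equal $1$ for $x\le5$ and vanish for $x\ge6$. Apply (19) with $b=\chi_1b_1$ to both $u_j^-$ and $\phi_j$.

The symbol $\dot b=\{K,\chi_1\}b_1$ is supported in $5\le x\le6$. By (11), $\mathrm{op}(\dot b)$ is, modulo $\mathcal N$, an operator whose range is supported in $\{x>4\}$. Also $u^-(0)-\phi(0)=O(\sqrt\varepsilon)$. Lemma 10(ii) gives
$$
\|\mathbf 1_{x\le3}\,\mathrm{op}(\chi_1b_1)(u_j^--\phi_j)\|_*\lesssim\sqrt\varepsilon .\tag{21}
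$$

Let $b\in\mathcal B$ be such that $b_1=1$ on the support of $\kappa b$. By (12), we may insert $\mathrm{op}(\chi_1b_1)$ and a cutoff to $\{x\le3\}$ on the right of $\mathrm{op}(\kappa b)$, at the cost of $\mathcal N$. Since $\sqrt\varepsilon\,\mathrm{op}(\kappa b)$ is itself of type $\mathcal N$, (21) yields
$$
\mathrm{op}(\kappa b)(u_j^--\phi_j)=\mathcal Nu',\qquad\|u'\|_*\lesssim1 .\tag{22}
$$

### 5.3. Proof of Theorem 4

Use (19) with $b=\chi$. By (12) and the identity $J^{+*}=\mathcal TJ^{-*}$,
$$
\mathrm{op}(\kappa)u^+=\mathrm{op}(\kappa\mathcal T)u^-+\mathcal N\psi .
$$
With (22), this gives
$$
(i\partial_t-\varepsilon^{-1}H^+)\chi u^+=i\,\mathrm{op}(\kappa\mathcal T)\phi+\mathcal Nu',\qquad\|u'\|_*\lesssim1 .
$$
By Duhamel's formula and Lemma 10(i),
$$
\chi u^+(t)=e^{-itH^+/\varepsilon}\chi\mathcal J^{+*}\psi_0+\int_0^te^{-i(t-s)H^+/\varepsilon}\mathrm{op}(\kappa\mathcal T)\phi(s)\,ds+O(\sqrt\varepsilon).
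$$
By (21), $(1-\chi)u^-=(1-\chi)\phi+O(\sqrt\varepsilon)$. Finally, (11) and the unitarity of $J^\pm$ give
$$
\psi=\mathcal J^-(1-\chi)u^-+\mathcal J^+\chi u^++O(\sqrt\varepsilon).
$$
Combining the three formulas proves the theorem. ∎

### 5.4. Proof of Theorem 1

Apply (20) with the sign $+$ and $b=\chi c_k$. Then $\dot b=\kappa c_k$ and, for small $\varepsilon$, $b(0)=0$ and $b(T)=c_k(T)$. On the support of $c_k(T)$ we have $|g|\gtrsim1$, so $J_k^+J_k^{+*}=\Pi_k+O(\varepsilon)$ there. By (11), (12) and (17),
$$
\langle \mathrm{op}(c_k(T)\Pi_k)\psi(T),\psi(T)\rangle=\int_0^T\langle \mathrm{op}(\kappa c_kJ_k^+J_k^{+*})\psi,\psi\rangle\,dt+O(\sqrt\varepsilon).\tag{23}
$$
In the same way, the sign $-$ and $b=(1-\chi)c_j$ give
$$
\langle \mathrm{op}(c_j(0)\Pi_j)\psi_0,\psi_0\rangle=\int_0^T\langle \mathrm{op}(\kappa c_jJ_j^-J_j^{-*})\psi,\psi\rangle\,dt+O(\sqrt\varepsilon).\tag{24}
$$
In (23) we substitute
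$$
J_k^+J_k^{+*}=\sum_{j,l}\overline{\mathcal T_{kl}}\,\mathcal T_{kj}\,J_l^-J_j^{-*}.
$$

Consider a term with $j=l$. Because $LP_{kj}=0$, the bracket $\{h_j,P_{kj}\}$ satisfies (6) on the support of $c_k$ in $\{|x|\le1\}$. So does
$$
\partial_tc_k+\{h_j,c_k\}=\nabla(D_k-D_j)\cdot\nabla_pc_k .
$$
Lemma 11(b) gives $\kappa c_kP_{kj}=\kappa(P_{kj}c)_j$ modulo $\mathcal A^{-2}$. By (17), and by (24) applied to $P_{kj}c$, we obtain the first sum in (7).

By (12), a term with $j\ne l$ equals
$$
\int_0^T\langle \mathrm{op}(\kappa c_k\overline{\mathcal T_{kl}}\mathcal T_{kj})u_j^-,u_l^-\rangle\,dt+O(\sqrt\varepsilon).
$$
By (22) and (17) we may replace $u^-$ by $\phi$ in both slots. This gives $I_{jl}$ and proves (7).

Finally, let $\psi_0$ be polarized along mode $j_0$, and let $l\ne j_0$. The support of $\tilde c_l(0)$ lies in a fixed compact set on which the projectors are smooth. By (11),
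$$
\mathrm{op}(\tilde c_l(0))\phi_l(0)=\mathrm{op}(\tilde c_l(0)e_l^{-*}\Pi_{j_0})\psi_0+O(\sqrt\varepsilon)=O(\sqrt\varepsilon).
$$
Equation (19) for $\phi_l$ and Lemma 10(i) give $\|\mathrm{op}(\tilde c_l)\phi_l\|_*\lesssim\sqrt\varepsilon$. Each $I_{jl}$ has at least one index different from $j_0$. Inserting the corresponding cutoff by (12), and using (17), we get $I_{jl}=O(\sqrt\varepsilon)$. ∎

### 5.5. Proof of Corollary 2

For matrix-valued test functions $\mathbf b(t,q,p,X)$, the quantities $\int_0^T\langle \mathrm{op}(\kappa\mathbf b)\psi,\psi\rangle\,dt$ are bounded, by (17). Moreover,
$$
\mathrm{op}(\kappa\,\mathbf b^*\mathbf b)=\mathrm{op}(\sqrt\kappa\,\mathbf b)^*\mathrm{op}(\sqrt\kappa\,\mathbf b)+\mathcal N .
$$
Along a subsequence, these quantities therefore converge to $\int\operatorname{tr}(\mathbf b\,d\mathfrak m)$, for a positive matrix-valued measure $\mathfrak m$.

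Let $\pi X=X-(x/w)W$. Lemma 11(b) allows us to replace $c_k$ and $c_j$ by $\mathbf c(t,q,p,\pi X)$ in (23) and (24). On $\{|X|<\infty\}$, let $\Psi$ be the propagator of (4) from $\pi X$ to $X$. By (5),
$$
(J_k^\pm J_k^{\pm*})(X)=\Psi\,(J_k^\pm J_k^{\pm*})(\pi X)\,\Psi^* .
$$
Put
$$
\mathfrak n=\pi_*(\Psi^*\mathfrak m\Psi),\qquad\nu^{in}=J^{-*}\mathfrak nJ^-,\qquad\nu^{out}=J^{+*}\mathfrak nJ^+ .
$$
By (23) and (24), these measures have the required diagonals. They satisfy $\nu^{out}=\mathcal T\nu^{in}\mathcal T^*$ by construction.

An off-diagonal entry of a positive matrix-valued measure is absolutely continuous with respect to both corresponding diagonal entries. It vanishes when these are mutually singular.

Under (H2), both $J_k^\pm J_k^{\pm*}$ equal $\Pi_k(X)+O(|X|^{-2})$ for $|x|\le1$. So (23) and (24) give the same measure at infinity. ∎

### 5.6. Proof of Theorem 5

**The upper bound.** Let $c(t,\rho)=a(\Phi_k^{T-t}\rho)$ on $\Sigma$. Since $\dot g\ge0.9$, it is supported in a compact range of times in $(0,T)$. It is admissible by Lemma 11(c), and $c_k(T)=a$. Theorem 1 gives (9), because (11) and the polarization make all other terms $O(\sqrt\varepsilon)$.

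**The unregularized algorithm.** It suffices to show that the integrands of the two versions differ by $O(\sqrt\varepsilon)$. Put $Z=\langle X(\rho_*)\rangle$.

Near $q_0$, the function $|V_0|^2$ is uniformly convex along trajectories. On $\Sigma$, its derivative $2\operatorname{tr}(V_0W)$ is $O(\delta|V_0|)$. Its minimum is thus reached within a time $O(\delta\sqrt\varepsilon Z)$ of the passage through $\Sigma$. On this arc Lemma 7(b) applies with both signs. Hence $P_{kj}-\delta_{kj}$ and its derivatives are $O(Z^{-n})$ for every $n$. If $Z>\varepsilon^{-1/8}$, the hops are negligible and the regularization plays no role.

Suppose that $Z\le\varepsilon^{-1/8}$. The true and the regularized forces are bounded, and they differ only while $|X|\le1$, which lasts a time $O(\sqrt\varepsilon)$. The two trajectories therefore reach $\Sigma$ with values of $(X,W)$ that differ by $O(\sqrt\varepsilon)$. Since $LP_{kj}=0$, the variation of $P_{kj}$ along the arc is $O(\sqrt\varepsilon)$ as well.

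For $k\ne j$, the two broken trajectories obey the same equations outside an interval of length $O(\sqrt\varepsilon Z)$. At the end of this interval they lie in $\{x\ge0\}$, and they differ by $O(\varepsilon Z^2)$ in $q$ and $O(\sqrt\varepsilon Z)$ in $p$. By Lemma 11(c), the final values of $a$ differ by $O(\sqrt\varepsilon Z^2)$. The factor $P_{kj}=O(Z^{-2})$ compensates for this. For $k=j$, the same argument applies with $Z$ replaced by $1$.

**Sharpness.** Take $V=V_{PJT}$, $q_0=0$ and $p_0=(1,0)$, so that $g=q_1$ near $\rho_0$. Let $\psi_0$ be the Gaussian coherent state centred at $(-Tp_0/2,p_0)$, multiplied by a real unit eigenvector of the top mode $j=3$ and by a cutoff. Then $n^\varepsilon$ is the Wigner function of the Gaussian, up to $O(\varepsilon)$ in $L^1$.

By finite speed of propagation, $\psi(T)$ is microlocalized near $\rho_0$, in $\{0.4T\le g\le0.6T\}$. Take $a=1$ near this region, and use the observables $ah_k$. They do not depend on $\varepsilon$ for small $\varepsilon$, and $\sum_kah_k\Pi_k=a(K+V)$. By conservation of energy, the sum over $k$ of the left sides of (9) is $\int h_3\,n^\varepsilon+O(\varepsilon)$.

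The sum of the integrals on the right sides is
$$
\int\Big(h_3(\rho)-\sqrt\varepsilon\sum_kP_{k3}\,(\Lambda_3-\Lambda_k)(\rho_*)\Big)n^\varepsilon(\rho)\,d\rho+O(\varepsilon).
$$
All terms of the inner sum are nonnegative. The flow conserves $\eta=q\wedge p/\sqrt\varepsilon$, and the Gaussian gives a mass bounded below to $\{2\le|\eta|\le3\}$. On this set $\zeta(X(\rho_*))=1$, and $1-P_{33}=1-(1-\tau)^2$ is bounded below.

The two sides thus differ by at least a constant times $\sqrt\varepsilon$. For the unregularized algorithm, the same argument applies with $\lambda_k$ in place of $\Lambda_k$. ∎

## Appendix: Trajectories near the crossing

We prove Lemma 11. The flow solves $\dot q=\nabla K(p)$ and $\dot p=-\nabla D_j(q)$, where $D_j$ satisfies (13).

Consider a trajectory on $[0,s_1]$, with $s_1\le T$, along which $r\gtrsim\varrho(s)$. Let $\mathsf q,\mathsf p$ be positive nondecreasing functions such that
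$$
\mathsf p\lesssim1,\qquad\mathsf q\lesssim\varrho,\qquad\int_0^s\mathsf p\lesssim\mathsf q(s),\qquad\int_0^{s_1}\frac{\mathsf q}{\varrho\,\mathsf p}\lesssim1 .
$$
Let $\partial$ be any nonempty product of the operators $\mathsf q(0)\partial_{q_i}$ and $\mathsf p(0)\partial_{p_i}$, acting on the initial point, with coefficients frozen. We claim that
$$
|\partial q(s)|\lesssim\mathsf q(s),\qquad|\partial p(s)|\lesssim\mathsf p(s).\tag{25}
$$

We argue by induction on the order of $\partial$. The chain rule and (13) give
$$
|\partial\dot q|\lesssim|\partial p|+\mathsf p,\qquad|\partial\dot p|\lesssim(|\partial q|+\mathsf q)/\varrho .
$$
Put $m(s)=1+\sup_{[0,s]}|\partial p|/\mathsf p$. The first inequality gives $|\partial q|\lesssim m\,\mathsf q$. The second then gives
$$
m(s)\lesssim1+\int_0^s\frac{m\,\mathsf q}{\varrho\,\mathsf p}.
$$
Gronwall's lemma proves (25).

**Proof of (c).** For a trajectory starting in $\{x\ge-1\}$, take $\varrho=\mathsf q=\sqrt\varepsilon+s$ and $\mathsf p=1$. Then (25) bounds all derivatives of $a\circ\Phi_k^s$ with respect to $\sqrt\varepsilon\partial_q$ and $\partial_p$. A time derivative replaces $a$ by $\{h_k,a\}$. This function has bounded derivatives, since the support of $a$ is at a fixed distance from $\Sigma$.

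**Proof of (a).** Follow the trajectory from $\rho$ to $\Sigma$, reversing time if necessary. On the support of $c_j(t)$ we have $s_1=|t_j(\rho)|\le T$. Take
$$
\varrho(s)=\sqrt\varepsilon+s_1-s,\qquad r_0=\varrho(0),\qquad\mathsf q=\sqrt\varepsilon,\qquad\mathsf p=\sqrt\varepsilon\,(r_0\varrho)^{-1/2}.
$$
Here $r_0$ is comparable to $r(\rho)$. The hypotheses hold, because $\mathsf p\le1$, $\int\mathsf p\le2\sqrt\varepsilon$ and $\int(r_0/\varrho)^{1/2}\le2r_0$.

In the variables $(s/\sqrt\varepsilon,q/\sqrt\varepsilon,p)$, the vector field has bounded derivatives. Together with (25), this shows that the map
$$
\Big(\frac s{\sqrt\varepsilon},\frac q{\sqrt\varepsilon},\frac{r_0\,p}{\sqrt\varepsilon}\Big)\longmapsto\Big(\frac{q(s)}{\sqrt\varepsilon},p(s)\Big)
$$
has bounded derivatives of all positive orders along our trajectory. Since $\sqrt\varepsilon\,\partial_sx=w\ge0.9$, the implicit function theorem gives the same property for $t_j/\sqrt\varepsilon$. By (6), $c$ has bounded derivatives in $(t/\sqrt\varepsilon,q/\sqrt\varepsilon,p)$. The chain rule proves (a).

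**Proof of (b).** With $\dot b=\partial_tb+\{h_j,b\}$, we have
$$
b-(b|_\Sigma)_j=-t_j\int_0^1\dot b\big(t+yt_j,\Phi_j^{yt_j}\rho\big)\,dy .
$$
For $|x|\le1$, both $t_j$ and $r_0$ are $O(\sqrt\varepsilon)$. By the estimates just proved, the right side is $\sqrt\varepsilon$ times a function satisfying (6). Multiplying by $\kappa$ gives (b). ∎
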